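# More Than $4^n$ Real Realizations of Minimally Rigid Networks in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rigid network of bars can often be assembled in many shapes with the same bar lengths. Kim and Santangelo estimate that a network with $n$ vertices in three dimensions has at most $4^{n-3}$ such shapes, while the best published examples have about $2.6553^n$. We prove that for every sufficiently large $n$ there is a minimally rigid graph with at least $4.017^n$ real realizations in $\mathbb R^3$. These realizations are infinitesimally rigid and persist on an open set of edge lengths. The estimate $4^{n-3}$ therefore fails as a general bound, even when complex solutions are discarded. The proof uses a scaling limit in which the distance equations can be solved one vertex at a time, in exponentially many different orders. It requires no computer calculation.

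## I. Introduction

Molecules, linkages and programmed sheets are commonly described by lists of distances between neighboring points. Such a list can make a structure rigid without fixing its shape. The number of compatible shapes measures both the ambiguity of reconstruction and the number of stress-free states available to a designer.

Kim and Santangelo [1] bound this number by $2^m$ for a strip and by $4^m$ for an annulus with $m$ free vertices. They propose $2^{n-3}\le N\le4^{n-3}$ as the typical range for a graph with $n$ vertices and a pinned triangle. They also observe that the upper estimate exceeds the maximum over all minimally rigid graphs for $6\le n\le10$.

This raises two questions. Does the base 4 remain valid for large networks? If it fails, can the additional solutions be real shapes? Earlier lower bounds glue together copies of a small graph whose solutions have been computed [2–6]. To our knowledge, none of the published ones reaches the base 4, even for complex solutions.

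The contributions of this paper are:

1. A lower bound of $4.017^n$ on the maximal number of real realizations, improving the bound $2.6553^n$ of [4].
2. A scaling limit that retains both solutions of trilateration on both sides of a bipartite graph.
3. A combinatorial criterion that certifies real solutions, together with graphs that satisfy it in exponentially many ways.

Section II reviews the counting problem and derives the scaling limit. Section III states and proves the bound, and Section IV discusses its scope. The appendixes analyze a random recursion used in the construction.

## II. Counting Shapes from Distance Constraints

### A. Pinned frameworks and known bounds

**Definition II.1 (Regular realization).** A *pinned framework* has $m$ free vertices, some pinned vertices at fixed points of $\mathbb R^3$, and $3m$ edges of prescribed length, each with at least one free end. A *regular realization* is a real solution of the $3m$ distance equations at which their Jacobian is nonsingular.

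Let $R(n)$ be the largest number of regular realizations of a graph with $n$ vertices and $3n-6$ edges in which one nondegenerate triangle is pinned. Such a realization is infinitesimally rigid, so the graph is minimally rigid. By the implicit function theorem, regular realizations survive small changes of the lengths.

The following table lists the exponential bounds on the maximal count, up to constant factors.

| Source | Solutions counted | Bound |
|---|---|---|
| Emiris, Tsigaridas, Varvitsiotis [3] | real | lower, $2.5198^n$ |
| Bartzos, Emiris, Legerský, Tsigaridas [4] | real | lower, $2.6553^n$ |
| Grasegger, Koutschan, Tsigaridas [5], since improved in [6] | complex | lower, $3.0682^n$ |
| **Theorem III.1** | **real** | **lower, $4.017^n$** |
| Bartzos, Emiris, Tzamos [7] | complex | upper, about $6.32^n$ |

At the other end of the range, every triangulated sphere has at least $2^{n-4}$ noncongruent real realizations for suitable lengths [8].

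Our starting point is the upper bound of Bartzos, Emiris and Schicho [9]. It equals $2^m$ times the number of orientations in which each free vertex has three outgoing edges. We will turn many of these orientations into real solutions. The gluing construction of [2, 5] reduces the problem to a single framework.

**Lemma II.1 (Gluing).** If a pinned framework with $m$ free and $m'$ pinned vertices has $K$ regular realizations, then $\liminf_n R(n)^{1/n}\ge K^{1/(m+m')}$.

*Proof.* Pin a new triangle whose plane avoids the pinned points. Release those points and join each to the three corners. The Jacobian is block triangular, so all $K$ realizations remain regular. Attach $\lfloor (n-3)/(m+m')\rfloor$ copies to the same triangle, and join each leftover vertex to its three corners. The counts multiply. ∎

### B. A scaling limit of the sphere equations

Consider a bipartite pinned framework with vertex types $A$ and $B$. Fix a number $t_v>0$ for each vertex of type $B$ and a real number $c_e$ for each edge.

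A *state* consists of a sign $\tau_v=\pm1$ for each free vertex of type $B$ and a set $F$ of free vertices of type $A$. Vertices in $F$ are called *far*, and all other vertices of type $A$ are called *near*. Pinned vertices of type $B$ have $\tau_v=1$. We write $T_v=\tau_vt_v$.

For small $\delta>0$, parametrize the positions by

$$
\begin{aligned}
\mathbf X_v&=-\tfrac12\Big(\eta_v,\ \delta^{-1}y_v,\ \tau_v\delta^{-2}\sqrt{t_v^2-\delta^2y_v^2-\delta^4\eta_v^2+4\delta^5a_v}\Big) &&(v\text{ of type }B),\\
\mathbf X_u&=(\delta\xi_u,\ \delta^2x_u,\ \delta^3z_u)&&(u\text{ near}),\\
\mathbf X_u&=s_u\,(1,\ \delta x_u,\ \delta^2z_u),\quad s_u\ne0&&(u\text{ far}).
\end{aligned}\tag{1}
$$

Give the edge $e=uv$, with $v$ of type $B$, the squared length

$$d_e^2=\frac{t_v^2}{4\delta^4}+\delta c_e.\tag{2}$$

These lengths do not depend on the state. Since $|\mathbf X_v|^2=t_v^2/(4\delta^4)+\delta a_v$, the distance equation is

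$$|\mathbf X_u|^2-2\,\mathbf X_u\cdot\mathbf X_v+\delta(a_v-c_e)=0.$$

Divide it by $\delta$ when $u$ is near and by $s_u$ when $u$ is far. The result is analytic at $\delta=0$, where it becomes the *limit system*

$$
R_e+x_uy_v=0,\qquad
R_e=\begin{cases}a_v+T_vz_u+\xi_u\eta_v-c_e,&u\text{ near},\\[2pt] s_u+T_vz_u+\eta_v,&u\text{ far}.\end{cases}\tag{3}
$$

The near equations describe a point–hyperplane framework, a familiar limit in rigidity theory [10]. The far equations recover the second intersection point of three spheres, which that limit discards.

**Lemma II.2 (Lifting).** Fix the coordinates of the pinned vertices. Suppose there are $K$ distinct pairs, each consisting of a state and a regular real solution of (3) with $s_u\neq0$ for all $u\in F$. For small $\delta>0$, the framework (1)–(2) has at least $K$ regular realizations.

*Proof.* Each solution continues to small $\delta$ by the implicit function theorem. For a fixed state, (1) is an injective local diffeomorphism, so the resulting realizations are regular and distinct. Different states are also distinguished. The third coordinate of $\mathbf X_v$ determines $\tau_v$, and $\mathbf X_u\to0$ as $\delta\to0$ exactly when $u$ is near. ∎

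## III. Results

### A. Realization bound

**Theorem III.1.** There is a constant $q>0.369$ such that

$$\liminf_{n\to\infty}R(n)^{1/n}\ \ge\ \frac52\cdot2^{(1+q)/2}\ >\ 4.017.$$

In particular, for all sufficiently large $n$, some minimally rigid graph with $n$ vertices has at least $4.017^n$ real realizations in $\mathbb R^3$ on an open set of edge lengths.

The bound has three sources. Orientations contribute $5/2$ per vertex. The signs $\tau_v$ contribute a factor 2 at half of the vertices. The choice between near and far contributes a factor 2 at a fraction $q$ of the other half.

### B. Sequential construction of real solutions

We solve (3) by separating scales, as in the Viro–Sturmfels method for real roots [11]. The forests below are analogous to the spanning trees in triangulations of bipartite root polytopes [12].

**Definition III.1 (Blueprint).** A *blueprint* is a simple bipartite graph on free vertices $A\cup B$, together with a set of *pins*. A pin is an edge from a free vertex to its own pinned vertex of the opposite type. Each pin has a *role* in $\{1,2,3\}$. Pins of roles 1 and 2 also carry a real *value*.

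**Definition III.2 (Schedule).** Direct each pin toward its pinned end. A *schedule* gives every other edge a direction and a role so that:

- each free vertex has exactly one outgoing edge of each role;
- following the edges of any one role, from any free vertex, leads to a pin.

For $i=1,2$, a schedule defines exponents $\psi^i$ on the free vertices. If the outgoing edge of role $i$ at $u$ is a pin, then $\psi^i(u)$ is its value. If that edge is $u\to v$, then $\psi^i(u)=-\psi^i(v)$.

On edges $e=uv$ other than pins, put $\omega^i_e=\psi^i(u)+\psi^i(v)$. This vanishes on edges of role $i$. The schedule is *admissible* if

$$
\omega^1_e>0\ \text{ for roles 2 and 3},\qquad \omega^2_e>0\ \text{ for role 3},\qquad \omega^2_e\ne0\ \text{ for role 1}.\tag{4}
$$

A vertex of $A$ is *switchable* if it has no incoming edge of role 3. Let $\ell(S)$ be the number of switchable vertices of the schedule $S$.

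An admissible schedule is determined by its exponents. Indeed, (4) recovers the roles. The edges of each role then form a forest with one pin in each tree, and this determines their directions.

**Proposition III.1.** If a blueprint has an admissible schedule, then there are pinned positions and edge lengths for which it has at least

$$2^{|B|}\sum_{S\ \mathrm{admissible}}2^{\ell(S)}$$

regular realizations.

*Proof.* Choose the numbers $t_v$ to be distinct, and let $\varepsilon_1,\varepsilon_2$ be small positive parameters. The coordinates of the pinned vertices are as follows:

- For a pin of role 1 and value $\psi$, the coordinate $x$ or $y$ equals $\varepsilon_1^{-\psi}$.
- For a pin of role 2 and value $\psi$, the coordinate $\xi$ or $\eta$ equals $\varepsilon_2^{-\psi}$.
- All other pinned coordinates are zero.

Fix an admissible schedule $S$, any signs $\tau$, and any set $F$ of switchable vertices. We construct a solution of (3) for this triple. There are finitely many triples, so each choice of parameters below can be made for all of them at once.

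*Step 1: edges of roles 2 and 3.* We first solve $R_e=0$ on these edges. Substitute

$$\eta_v=\varepsilon_2^{\psi^2(v)}\hat\eta_v,\qquad \xi_u=\varepsilon_2^{\psi^2(u)}\hat\xi_u\ \ (u\text{ near}),\qquad (s_u,z_u)=\varepsilon_2^{-\psi^2(u)}(\hat s_u,\hat z_u)\ \ (u\text{ far}).$$

Multiply each equation at a far vertex $u$ by $\varepsilon_2^{\psi^2(u)}$. By (4), the equations at $\varepsilon_2=0$ are:

| | $u$ near | $u$ far |
|---|---|---|
| role 3 | $a_v+T_vz_u=c_e$ | $\hat s_u+T_v\hat z_u=0$ |
| role 2 | $a_v+T_vz_u+\hat\xi_u\hat\eta_v=c_e$ | $\hat s_u+T_v\hat z_u+\hat\eta_v=0$ |

Here $\hat\xi$ or $\hat\eta$ equals 1 at the pinned end of a pin of role 2.

No edge of role 3 enters a far vertex. We can therefore start at the pins of role 3 and move against the arrows, determining every $a_v$ and every near $z_u$ from one linear equation each. These values involve only the constants $c_e$ of role 3. For generic $c$ it follows that

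$$\kappa_e:=a_v+T_vz_u-c_e\ne0$$

on every edge of role 1 or 2 whose end $u$ of type $A$ is near. Fix such a $c$.

Now move against the arrows of role 2, again starting at the pins. There are three cases.

- If the current edge has a near end, the equation $\hat\xi_u\hat\eta_v=-\kappa_e$ gives a nonzero value to the variable at its tail.
- If its tail $u$ is far, let $v_2,v_3$ be the heads of the edges of roles 2 and 3 leaving $u$. Their two equations give
$$\hat z_u=\frac{\hat\eta_{v_2}}{T_{v_3}-T_{v_2}}\ne0,\qquad \hat s_u=-T_{v_3}\hat z_u\neq0.$$
- If the edge is $v\to u$ with $u$ far, then $\hat\eta_v=(T_{v_3}-T_v)\hat z_u$, with $v_3$ as above. This is nonzero because $v\ne v_3$.

In this order the Jacobian is block triangular with nonsingular blocks. The solution therefore continues to a regular real solution for small $\varepsilon_2>0$.

*Step 2: the remaining residuals are nonzero.* Let $e=uv$ have role 1, with $u$ of type $A$. As $\varepsilon_2\to0$,

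$$
\begin{aligned}
R_e&=\kappa_e+o(1)+\varepsilon_2^{\omega_e^2}\big(\hat\xi_u\hat\eta_v+o(1)\big)&&(u\text{ near}),\\
\varepsilon_2^{\psi^2(u)}R_e&=(T_v-T_{v_3})\hat z_u+o(1)+\varepsilon_2^{\omega_e^2}\big(\hat\eta_v+o(1)\big)&&(u\text{ far}).
\end{aligned}
$$

The hatted quantities here denote their values at $\varepsilon_2=0$, and the last term is absent for a pin. All displayed coefficients are nonzero, and $\omega_e^2\ne0$. Hence one term dominates and $R_e\ne0$ for small $\varepsilon_2$. Fix such an $\varepsilon_2$.

*Step 3: edges of role 1.* In the full system (3), substitute $x_u=\varepsilon_1^{\psi^1(u)}\hat x_u$ and $y_v=\varepsilon_1^{\psi^1(v)}\hat y_v$. At $\varepsilon_1=0$, the edges of roles 2 and 3 give the system of Step 1. The edges of role 1 give $\hat x_u\hat y_v=-R_e$, with the value 1 at pinned ends.

Moving against the arrows of role 1 determines all $\hat x_u$ and $\hat y_v$. They are nonzero by Step 2. The Jacobian is again block triangular and nonsingular, so we obtain a regular real solution of (3) for small $\varepsilon_1>0$.

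*Step 4: distinctness.* Two different admissible schedules differ in $\psi^1$ or in $\psi^2$. Suppose they are used with the same state. If they differ in $\psi^2$, some coordinate $\xi$, $\eta$ or $s$ has different orders in $\varepsilon_2$ in the two solutions. If they differ in $\psi^1$, some coordinate $x$ or $y$ has different orders in $\varepsilon_1$. The solutions are thus distinct when first $\varepsilon_2$ and then $\varepsilon_1$ is small enough. Lemma II.2 completes the proof. ∎

**Example III.1 (Trilateration).** Take one free vertex of type $A$ with three pins, those of roles 1 and 2 having value 0. Index the pinned vertices by their roles. The near equations are

$$t_3z=c_3,\qquad \xi+t_2z=c_2,\qquad x+t_1z=c_1,$$

and the far equations are

$$s+t_3z=0,\qquad s+t_2z+1=0,\qquad s+t_1z+x=0.$$

Their solutions lift to the two intersection points of three spheres.

### C. Construction of graphs with many schedules

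It remains to find one blueprint with many admissible schedules. We first assign roles on an infinite tree.

Let $\mathbb T$ be the directed tree in which every vertex has three incoming and three outgoing edges. Give each edge independent weights $w^1_e,w^2_e$, where $\exp(w^1_e)$ has density $2(1-x)$ on $(0,1)$ and $\exp(w^2_e)$ is uniform on $(0,1)$.

**Lemma III.1 (Roles on the tree).** There are integrable random variables $\varphi^1(u),\varphi^2(u)$ and an assignment of the roles $1,2,3$ to the outgoing edges at each vertex $u$. Both are given by a fixed rule that depends only on the weighted tree of edges reachable from $u$, up to isomorphism. The slacks

$$g^i_e=w^i_e-\varphi^i(u)-\varphi^i(v),\qquad e=uv,$$

have the following properties almost surely.

(a) $g^i_e=0$ on edges of role $i$, for $i=1,2$.

(b) The slacks satisfy (4) with $g$ in place of $\omega$.

Moreover:

(c) At a given vertex, the probability that one of the four slacks in (4) on its outgoing edges has absolute value at most $\lambda$ is $O(\lambda)$.

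(d) The probability $q$ that a given vertex has no incoming edge of role 3 exceeds $0.369$.

The proof is in the appendixes. We also use two classical results.

- There are 6-regular bipartite graphs of arbitrarily large girth. One takes bipartite double covers of the graphs of Erdős and Sachs [13].
- A loopless 6-regular graph on $m$ vertices has at least $(5/2)^m$ *Eulerian* orientations, meaning that each vertex has three outgoing edges. This is a theorem of Schrijver [14].

**Proposition III.2.** For every small $\theta>0$ there is a blueprint with $|A|=|B|=m/2$ and at most $\theta m$ pins that has at least $(5/2)^me^{-\theta m}$ admissible schedules with $\ell(S)\ge(q-\theta)m/2$.

*Proof.* Let $D$ be a large integer and put $\gamma=1/(4D^2)$. Implied constants below are absolute.

*Step 1: local approximation.* Let $f^i(u)$ be the conditional expectation of $\varphi^i(u)$ given the weights in the first $r$ generations reachable from $u$. By martingale convergence, we can choose $r$ so that

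$$\Pr\big(|f^i(u)-\varphi^i(u)|>\gamma/2\big)\le1/D,\qquad i=1,2.$$

*Step 2: the graph.* Let $H$ be a 6-regular bipartite graph of girth greater than $D+2r+8$. Define a covering graph $G$ with vertex set

$$V(H)\times\{0,\dots,D-1\}^{E(H)}.$$

For each edge $e=uv$ of $H$ with $u$ of type $A$, join $(u,j)$ to $(v,j')$, where $j'$ is obtained by increasing $j_e$ by 1 modulo $D$. Call this edge *wrapping* if $j_e=D-1$. The graph $G$ is 6-regular and bipartite, its girth is at least that of $H$, and a fraction $1/D$ of its edges wrap. Let $m$ be its number of vertices.

Give the edges of $H$ independent weights distributed as on $\mathbb T$, and lift them to $G$. Define

$$\pi^i(u,j)=-\sum_ej_ew^i_e\quad(\text{type }A),\qquad \pi^i(v,j)=\sum_ej_ew^i_e\quad(\text{type }B).$$

Then every non-wrapping edge $e=uv$ of $G$ satisfies

$$w^i_e=\pi^i(u)+\pi^i(v).\tag{5}$$

*Step 3: good vertices.* Fix an Eulerian orientation of $G$. Each ball of radius $r+3$ is a tree that projects injectively to $H$. Its weights therefore have the same law as those of a ball in $\mathbb T$, and the local rules $f^i$ make sense on $G$. Put

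$$\tilde g^i_e=w^i_e-f^i(u)-f^i(v).$$

Call a vertex *good* if the following conditions hold.

1. None of its outgoing edges wraps.
2. $|f^1|,|f^2|\le D$ at the vertex and at the heads of its outgoing edges.
3. Its outgoing edges can be given the roles $1,2,3$ so that $|\tilde g^i_e|\le\gamma$ for role $i=1,2$, and
$$\tilde g^1_e>1/D\ \text{ for roles 2, 3},\qquad \tilde g^2_e>1/D\ \text{ for role 3},\qquad |\tilde g^2_e|>1/D\ \text{ for role 1}.$$

These roles are unique because $\gamma<1/D$. On $\mathbb T$, conditions 2 and 3 hold, with the roles of Lemma III.1, with probability $1-O(1/D)$. This follows from Step 1, Markov's inequality, and part (c) of the lemma with $\lambda=2/D$. Condition 1 fails at no more than $3m/D$ vertices of $G$.

Let $b$ be the number of vertices that are not good. Let $\ell_0$ be the number of vertices of type $A$ whose incoming edges all leave good vertices and have role 1 or 2. For each fixed orientation,

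$$\mathbb E\,b=O(m/D),\qquad \mathbb E\,\ell_0\ge\big(q-O(1/D)\big)\,m/2.$$

Now choose the orientation uniformly and independently of the weights. Markov's inequality gives $\Pr(b>m/\sqrt D)=O(D^{-1/2})$. Since $\ell_0\le m/2$, we also have

$$\Pr\big(\ell_0\ge(q-\theta)m/2\big)\ge\theta-O(1/D).$$

For large $D$, Schrijver's theorem thus lets us fix the weights so that at least $\frac\theta2(5/2)^m$ orientations satisfy

$$b\le m/\sqrt D,\qquad \ell_0\ge(q-\theta)m/2.\tag{6}$$

*Step 4: from an orientation to a schedule.* Take an orientation satisfying (6), and mark every vertex that is not good. For each role in turn, add marks as follows.

- The directed cycles of that role are disjoint and longer than $D$. Mark one vertex on each.
- Every vertex now reaches a marked vertex along edges of that role. Sort the vertices by the number of steps needed, modulo $D$, and mark a smallest class.

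This adds at most $6m/D$ marks in total. The marked set $C$ therefore has at most $2m/\sqrt D$ vertices when $D\ge36$. Every path of a single role meets $C$ within $D$ steps.

At each $u\in C$, delete the three outgoing edges and attach three pins, one of each role. If $|f^i(u)|\le D$, let $\chi^i(u)$ be a multiple of $\gamma$ nearest to $f^i(u)$. Otherwise let $\chi^i(u)=0$. Give the pin of role $i=1,2$ the value $\pi^i(u)-\chi^i(u)$.

This defines a blueprint. Each retained edge leaves a good vertex, and keeping its direction and role defines a schedule $S$ with $\ell(S)\ge\ell_0$.

To check admissibility, extend $\chi^i$ to all vertices by $\chi^i=\pi^i-\psi^i$. By (5), each retained edge satisfies

$$\omega^i_e=w^i_e-\chi^i(u)-\chi^i(v).$$

On an edge $u\to v$ of role $i$, this quantity vanishes while $|\tilde g^i_e|\le\gamma$. Hence

$$|\chi^i(u)-f^i(u)|\le|\chi^i(v)-f^i(v)|+\gamma.$$

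If the head of a retained edge lies in $C$, its error is at most $\gamma$ by condition 2. It follows that $|\chi^i-f^i|\le(D+1)\gamma$ at both ends of every retained edge, so

$$|\omega^i_e-\tilde g^i_e|\le2(D+1)\gamma<1/D.$$

Condition 3 now implies (4).

*Step 5: many orientations share a blueprint.* With the weights fixed, the blueprint is determined by the following data:

- the set $C$;
- the three outgoing edges at each vertex of $C$, with 20 choices per vertex;
- the two numbers $\chi^i$ at each vertex of $C$, with at most $8D^3+1$ choices each.

There are at most $\exp\!\big(O(m\log D/\sqrt D)\big)$ possibilities. Two different orientations with the same data differ on a retained edge, so they give different schedules. Some blueprint therefore has at least

$$\tfrac\theta2\,(5/2)^m\exp\!\big(-O(m\log D/\sqrt D)\big)$$

admissible schedules with $\ell(S)\ge(q-\theta)m/2$. It has at most $6m/\sqrt D$ pins. Since $m\ge D$, the proposition follows for large $D$. ∎

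### D. Proof of the realization bound

Apply Proposition III.1 to the blueprint of Proposition III.2. The resulting pinned framework has at most $(1+\theta)m$ vertices and at least

$$2^{m/2}\cdot(5/2)^me^{-\theta m}\cdot2^{(q-\theta)m/2}$$

regular realizations. Apply Lemma II.1 and let $\theta\to0$. This gives

$$\liminf_{n\to\infty} R(n)^{1/n}\ge\tfrac52\,2^{(1+q)/2}>\tfrac52\,2^{0.6845}>4.017.\qquad∎$$

## IV. Discussion

Theorem III.1 shows that the agreement between $4^{n-3}$ and the counts for small graphs does not persist. The excess consists of real, infinitesimally rigid shapes of one network. The two choices in trilateration do not account for it, since the construction also relies on the freedom to choose which three edges position each vertex.

This suggests a design rule. To limit multiplicity, one should limit the orientations with three outgoing edges per free vertex. The annulus of [1] has only two such orientations, so the method of [9] bounds its isolated realizations by $2^{m+1}$. Our theorem concerns the extension of the base 4 to general graphs and does not contradict the upper bounds for strips and annuli.

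### A. Limitations and challenges

The graphs constructed here are general bar networks, and we prove no comparable bound for triangulated surfaces. They are very large, and their geometry involves widely separated scales. We do not estimate the first $n$ for which the bound holds or the size of the open set of lengths. The theorem also says nothing about how many realizations a typical network has.

### B. Generalization of methods

Only a fraction $q$ of the vertices of type $A$ use both trilateration solutions. Allowing far vertices to receive edges of role 3 might increase the constant, but it would destroy the triangular structure in Proposition III.1. The true growth rate, between $4.017$ and the upper bound of [7], remains undetermined.

## V. Appendixes

### A. A recursion on a tree

The recursion below is a min–max game with edge weights; see [15] for a related model. We show that its solution is a function of the weights by the two-copy method of Aldous and Bandyopadhyay [16]. Bandyopadhyay applied this method to the closely related recursion for random assignment [17].

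**Lemma V.1.** Let $k\in\{2,3\}$. Give the edges of the rooted $k$-ary tree independent weights $w=\log W$, where $W$ has density $(k-1)(1-x)^{k-2}$ on $(0,1)$. There is a function of the weighted subtree below a vertex, invariant under reordering children, whose values satisfy

$$\varphi(u)=\min_{u\to v}\big(w_{uv}-\varphi(v)\big)\ \text{ a.s.},\qquad \Pr\big(e^{\varphi}>s\big)=(1+s)^{-k}.\tag{7}$$

*Proof.* Let $\mu$ be the law of $\varphi$ specified in (7). If $P=e^\varphi$ is independent of $W$, direct integration for $k=2,3$ gives

$$\Pr(W/P>s)=1-\mathbb E\,(1+W/s)^{-k}=\frac1{1+s}.\tag{8}$$

The minimum of $k$ independent copies of $W/P$ thus has the law of $P$. Kolmogorov's extension theorem now gives a joint law of weights and values satisfying (7). In this law, the values at each depth are independent with law $\mu$, and are independent of the weights above them.

Take two copies $\varphi,\varphi'$ that are conditionally independent given all the weights. The pairs $(\varphi,\varphi')$ at the children of the root are independent copies of the pair at the root. They are also independent of the weights at the root. Put $U=\min(\varphi,\varphi')$ and $V=\max(\varphi,\varphi')$. Then

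$$U(u)=\min_{u\to v}\big(w_{uv}-V(v)\big).$$

With $w$ an independent weight, define

$$y(s)=\Pr(w-V>s),\qquad y_0(s)=\Pr(w-\varphi>s).$$

These functions are absolutely continuous and decrease from 1 to 0. Moreover, $\Pr(U>s)=y(s)^k$ and $\Pr(\varphi>s)=y_0(s)^k$. The laws of $U$ and $V$ sum to $2\mu$, so we write them as $\mu+\Delta$ and $\mu-\Delta$.

Consider the symmetric bilinear form

$$\langle\nu,\nu'\rangle=\iint\Pr(w>s+t)\,d\nu(s)\,d\nu'(t).$$

We have

$$\langle\mu+\Delta,\mu-\Delta\rangle=\int y\,d(1-y^k)=\frac k{k+1}=\int y_0\,d(1-y_0^k)=\langle\mu,\mu\rangle.$$

Therefore $\langle\Delta,\Delta\rangle=0$.

Put $h=y_0-y$ and $\sigma=\sum_{j=0}^{k-1}y^jy_0^{k-1-j}$. The distribution function of $\Delta$ is $y_0^k-y^k=\sigma h$, and $\int\Pr(w>s+t)\,d\Delta(t)=h(s)$. Since $h$ vanishes at $\pm\infty$, integration by parts gives

$$0=\langle\Delta,\Delta\rangle=\int h\,d(\sigma h)=\frac12\int h^2\,d\sigma.$$

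By (8), $y_0(s)=1/(1+e^s)$, so $\sigma$ is strictly decreasing. Hence $h=0$, and $U$ has law $\mu$.

Since $U\le\varphi$ and $U\le\varphi'$, it follows that $\varphi=\varphi'$ almost surely. Thus $\varphi$ equals its conditional expectation given the weights. This function is invariant under reordering children because the joint law is. ∎

*Proof of Lemma III.1(a)–(c).* Apply Lemma V.1 with $k=3$ and the weights $w^1$ to define $\varphi^1$. At each vertex, give role 1 to the minimizing outgoing edge. Delete these edges, and apply the lemma with $k=2$ and the weights $w^2$ to define $\varphi^2$. Give role 2 to the minimizing edge and role 3 to the remaining edge. Both variables have exponential tails and are therefore integrable.

Part (a) is the recursion (7). Both weight distributions have density at most 1. The quantities compared in each minimum are therefore independent with density at most 1, after conditioning on $w^1$ in the second stage. This proves (b) and (c) for the three positive slacks.

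Finally, condition on $w^1$ and let $e$ have role 1. The weight $w^2_e$ is not used in defining $\varphi^2$, so $g^2_e$ has conditional density at most 1. This proves (b) and (c) for the fourth slack. ∎

### B. The fraction of switchable vertices

*Proof of Lemma III.1(d).* In the stage with $k$ outgoing edges, condition on $P=e^{\varphi(u)}$. An incoming edge $v\to u$ is selected when $W/P$ is smaller than the $k-1$ competing quantities at $v$. By (8), this has probability

$$p_k=\mathbb E_W\,(1+W/P)^{-(k-1)}.$$

These events are conditionally independent for different incoming edges, since they involve disjoint subtrees. The law of $\varphi^2(u)$ given $w^1$ is always the same. Thus, with independent variables $\alpha=1-p_3$ and $\beta=1-p_2$,

$$q=\mathbb E\,(1-\alpha\beta)^3.\tag{9}$$

The variable $\rho=P/(1+P)$ has density $k(1-\rho)^{k-1}$ on $(0,1)$. Writing $\Lambda=-\log\rho$ and integrating over $W$ gives

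$$p_2=\frac{\rho\Lambda}{1-\rho},\qquad p_3=\frac{2\rho\,(1-\rho-\rho\Lambda)}{(1-\rho)^2}.$$

We expand the denominators in power series and use $\int_0^1\rho^{j-1}\Lambda^l\,d\rho=l!/j^{l+1}$. This yields $\mathbb E\,p_2=1/2$, $\mathbb E\,p_3=1/3$, and

$$
\begin{aligned}
\mathbb E\,p_2^2&=2\int_0^1\frac{\rho^2\Lambda^2}{1-\rho}\,d\rho=4\zeta(3)-\tfrac92=0.308227\ldots,\\
\mathbb E\,p_2^3&=2\int_0^1\frac{\rho^3\Lambda^3}{(1-\rho)^2}\,d\rho=12\zeta(3)-36\zeta(4)+\tfrac{99}4=0.211046\ldots,\\
\mathbb E\,p_3^2&=12\int_0^1\rho^2\Big(1-\frac{\rho\Lambda}{1-\rho}\Big)^2d\rho=4-96\sum_{j\ge4}j^{-3}=0.158092\ldots.
\end{aligned}
$$

The Cauchy–Schwarz inequality gives $\mathbb E\,p_3^3\ge3(\mathbb E\,p_3^2)^2$. Consequently,

$$
\begin{aligned}
\mathbb E\,\alpha^2&=\tfrac13+\mathbb E\,p_3^2>0.4914,&\qquad \mathbb E\,\alpha^3&=3\,\mathbb E\,p_3^2-\mathbb E\,p_3^3<0.3993,\\
\mathbb E\,\beta^2&=\mathbb E\,p_2^2>0.3082,&\qquad \mathbb E\,\beta^3&=3\,\mathbb E\,p_2^2-\mathbb E\,p_2^3-\tfrac12<0.2137.
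\end{aligned}
$$

Since $\mathbb E\,\alpha\beta=1/3$, expanding (9) gives

$$q=3\,\mathbb E\,\alpha^2\,\mathbb E\,\beta^2-\mathbb E\,\alpha^3\,\mathbb E\,\beta^3>3(0.4914)(0.3082)-(0.3993)(0.2137)>0.369.\qquad∎$$
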